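\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Hp}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em}
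\title[Short proofs for a quadratic BSDE system]{Short proofs of existence, nonuniqueness and generic uniqueness for the quadratic BSDE system of a two-player game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H10, 60G44, 91A15}
\keywords{Quadratic BSDE systems, stochastic differential games, nonuniqueness, decomposable sets, BMO martingales}
\begin{document}

\begin{abstract}
We consider the system of backward stochastic differential equations with generator $q_i(z)=z_i(z_1+z_2)-\frac12\alpha_iz_i^2$, $i=1,2$, in a Brownian filtration. Wang recently proved that it has a bounded solution for every bounded terminal condition, that this solution is always unique exactly when $(\alpha_1-1)(\alpha_2-1)=1$, and that uniqueness and stability are generic for all parameters. We give short, self-contained proofs of these results. Existence follows from one contraction estimate, a Mittag-Leffler argument and an induction on the range of the terminal condition. For nonuniqueness we run two solutions forward in time and drive them together by three explicit moves. Generic uniqueness follows from a Gronwall estimate around solutions of bounded energy. The degree theory, measurable selection, hypoellipticity, spectral theory and bifurcation theory of the original proofs are not needed.
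\end{abstract}
\maketitle

\section{Introduction and main results}

Two players control the drift $u_1+u_2$ of a one-dimensional diffusion. Player $i$ bears the running cost $u_i^2/2$, collects a bounded path-dependent payoff $\xi_i$ at time $T$, and has risk sensitivity $\alpha_i-1$. The Nash equilibria of this game correspond to the bounded solutions of a quadratic system of backward stochastic differential equations (BSDEs). Jackson \cite[Section~6.4]{Jackson} asked whether the system is well posed for risk-neutral players, and Wang \cite{Wang} settled the question for all risk sensitivities. Our purpose is to give simpler proofs of the two main theorems of \cite{Wang}.

Throughout, $0<T<\infty$ and $(\FF_t)_{t\le T}$ is the augmented filtration generated by a real Brownian motion $W$. For $\theta=(\alpha_1,\alpha_2)\in\R^2$ and $\xi\in L^\infty(\FF_T;\R^2)$, the system is
\begin{equation}\label{eq:bsde}
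 Y_t=\xi+\int_t^Tq(Z_s)\ds-\int_t^TZ_s\dd W_s,
 \qquad q_i(z)=z_i(z_1+z_2)-\tfrac12\alpha_iz_i^2 .
\end{equation}
The word \emph{solution} always means that $Y$ is continuous, adapted and bounded, and that $Z$ is predictable with almost surely finite \emph{energy} $\int_0^T|Z_t|^2\dt$. By Proposition~\ref{prop:bounds}, these are the solutions in $\Sp^\infty\times\BMO$. They form the set $\Sol_\theta(\xi)$.

Quadratic systems with bounded data may have no solution \cite{FdR}, although they are solvable for small data \cite{Tevzadze}. Before \cite{Wang}, results on \eqref{eq:bsde} with large data covered Markovian terminal conditions \cite{XZ} and parameters on the \emph{critical curve} $(\alpha_1-1)(\alpha_2-1)=1$ \cite{CN,FHT}. The following two statements are Theorems~1.1 and~1.2 of \cite{Wang}.

\begin{theorem}[Existence and the uniqueness criterion]\label{thm:universal}
Let $\theta\in\R^2$.
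\begin{enumerate}
\item The set $\Sol_\theta(\xi)$ is nonempty for all $\xi\in L^\infty(\FF_T;\R^2)$.
\item If $(\alpha_1-1)(\alpha_2-1)=1$, it has exactly one element for all such $\xi$.
\item If $(\alpha_1-1)(\alpha_2-1)\ne1$, it has more than one element for some such $\xi$.
\end{enumerate}
\end{theorem}

Let $X_M$ be the set of terminal conditions with values in $[-M,M]^2$. We give it the $L^2$ metric, which metrizes convergence in probability. As usual, $\|Y\|_{\Sp^p}$ and $\|Z\|_{\Hp^p}$ are the $L^p$ norms of $\sup_t|Y_t|$ and $(\int_0^T|Z_t|^2\dt)^{1/2}$.

\begin{theorem}[Generic uniqueness and stability]\label{thm:generic}
For all $\theta\in\R^2$ and $M>0$, the following holds for every $\xi$ in a dense $G_\delta$ subset of $X_M$. The set $\Sol_\theta(\xi)$ has a single element $(Y,Z)$, and whenever $\xi_n\to\xi$ in $X_M$ and $(Y^n,Z^n)\in\Sol_\theta(\xi_n)$,
\[
 \|Y^n-Y\|_{\Sp^p}+\|Z^n-Z\|_{\Hp^p}\longrightarrow0\qquad\text{for all }1\le p<\infty .
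\]
\end{theorem}

We use no result of \cite{Wang}, but we keep several of its ideas, as indicated below. Apart from basic It\^o calculus and Zorn's lemma, we rely on two standard facts about BMO martingales, stated in Section~\ref{sec:estimates}. The further results of \cite{Wang}, on the laws of terminal conditions with several solutions and on variants of the game, are not treated here.

\subsection{Outline of the proofs}

\subsubsection{Universal existence}
Two ideas come from \cite[Lemma~3.3 and Section~4]{Wang}. First, the terminal value of a solution can be changed by any amount below a positive random tolerance. Second, $[0,T]$ can be cut at stopping times $\sigma_n$ so that the problem on each piece has terminal values in a smaller rectangle, and is solvable by induction. The number of pieces is finite but unbounded, so there is no last piece from which to solve backwards.

In \cite{Wang} the pieces are joined forwards, and each must start exactly where the previous one ended. Reaching a prescribed initial value takes approximation by binary trees, a perturbation theory for solutions on segments, a convexity theorem, Brouwer degree and measurable selection on path space. We never prescribe an initial value. We let the next piece start within the random tolerance of the current endpoint, and we \emph{correct the past} to close the gap. The corrections are summable, as in the proof of the abstract Mittag-Leffler theorem \cite[Chapter~II, \S3]{Bourbaki}. This is Proposition~\ref{prop:chain}. We also obtain the tolerance from a single contraction (Lemma~\ref{lem:perturb}).

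\subsubsection{Nonuniqueness off the critical curve}
The example in \cite{Wang} bifurcates from a reference solution. Its construction uses H\"ormander's theorem, the support theorem, a central limit theorem, and the Krein--Rutman and Crandall--Rabinowitz theorems. We instead start two solutions at different points and choose their integrands by explicit feedback. One move shrinks their difference by any desired factor, but displaces their midpoint. Two more moves bring the midpoint back, from any distance, while enlarging the difference by at most a fixed factor. Repeating the three moves gives two bounded solutions with the same limit. One construction covers all parameters off the critical curve.

The first move uses the factor $e^{t/2}$ created by a Brownian rotation. This effect also underlies \'Emery's example for linear equations (see \cite{JZ}) and the linearization in \cite[Section~5.3]{Wang}. Lemma~\ref{lem:algebra}(ii) is analogous to a positive spanning property in \cite[Appendix~A]{Wang}. An earlier example of two distinct martingales on a manifold with a common terminal value is Kendall's propeller \cite{Kendall}.

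\subsubsection{Generic uniqueness and stability}
As in \cite[Section~6]{Wang}, it suffices to find a dense set of terminal conditions at which stability holds. We use those that have a solution of bounded energy. Density follows by stopping a solution, and stability follows from It\^o's formula.

\section{Estimates for bounded solutions}\label{sec:estimates}

Write $b(z)=z_1+z_2$ and $\E_\rho=\E[\,\cdot\mid\FF_\rho]$. A \emph{rectangle} is a product of two compact intervals. For stopping times $\sigma\le\tau\le T$, a solution on $[\sigma,\tau]$ is a pair as above that satisfies $\dd Y=-q(Z)\dt+Z\dd W$ on that interval. Integrands are set to zero outside $(\sigma,\tau]$. Solutions can be restricted, translated by a constant, and concatenated when their values match.

Let $\|Z\|_{\BMO}^2$ be the supremum of $\|\E_\rho\int_\rho^T|Z_t|^2\dt\|_{L^\infty}$ over stopping times $\rho\le T$. We use two facts from \cite[Chapter~2]{Kazamaki}. If a real process $\beta$ has finite BMO norm, then the stochastic exponential $\mathcal E(\int\beta\dd W)$ is a uniformly integrable martingale. Moreover,
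\begin{equation}\label{eq:energy}
 \E\Big(\int_0^T|Z_t|^2\dt\Big)^k\le k!\,\|Z\|_{\BMO}^{2k},\qquad k=1,2,\dots
\end{equation}

\subsection{Uniform bounds and the change of measure}
We use the coordinates and the Lyapunov function of \cite[Section~2.1]{Wang}. Put $\phi_i(y)=\int_0^ye^{-\alpha_is}\ds$, $U_i=\phi_i(Y_i)$ and $V_i=e^{-\alpha_iY_i}Z_i$. By It\^o's formula,
\begin{equation}\label{eq:U}
 \dd U=V\big(\dd W-b(Z)\dt\big).
\end{equation}

\begin{proposition}[A priori estimates]\label{prop:bounds}
For each $M>0$ there are a constant $C_M$ and an increasing function $\psi$ on $[0,1]$, with $\psi(0)=0$ and $0<\psi(s)\le s$ for $s>0$, such that the following holds. Let $(Y,Z)$ be a solution on $[\sigma,\tau]$ with $Y_\tau$ in a rectangle $B\subset[-M,M]^2$.
\begin{enumerate}
\item The process $Y$ stays in $B$, and $\|Z\|_{\BMO}\le C_M$.
\item The measure $Q=\mathcal E(\int b(Z)\dd W)_T\,\PP$ is a probability equivalent to $\PP$, and $U$ is a $Q$-martingale on $[\sigma,\tau]$.
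\item If $0\le F\le1$, then $\E^Q_\sigma F\ge\psi(\E_\sigma F)$ and $\E_\sigma F\ge\psi(\E_\sigma^QF)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $K$, depending only on $\theta$ and a bound for $Y$, such that $|Z|$ and $|b(Z)|$ are at most $K|V|$. With $\beta=2U\cdot V$, the bounded process $e^{K^2|U|^2}$ has drift
\[
 K^2e^{K^2|U|^2}\Big(|V|^2-\beta\,b(Z)+\frac{K^2\beta^2}2\Big)
 \ge K^2e^{K^2|U|^2}\Big(|V|^2-\frac{b(Z)^2}{2K^2}\Big)\ge\frac{|Z|^2}2 .
\]
After localization, this bounds $\|Z\|_{\BMO}$ in terms of $\theta$ and the bound for $Y$. Hence $Q$ is an equivalent probability, and $W^Q=W-\int b(Z)\dt$ is a $Q$-Brownian motion. Since $U$ is bounded, \eqref{eq:U} gives (ii). Each $\phi_i$ is increasing, so (ii) keeps $Y$ in $B$. The bound for $Y$ therefore depends only on $M$, which proves (i).

The logarithm of $\dd Q/\dd\PP$ is
\[
 \Lambda=\int_\sigma^\tau b(Z)\dd W-\frac12\int_\sigma^\tau b(Z)^2\dt
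 =\int_\sigma^\tau b(Z)\dd W^Q+\frac12\int_\sigma^\tau b(Z)^2\dt .
\]
By (i), $\E_\sigma\int_\sigma^\tau b(Z)^2\dt\le2C_M^2$. By (ii), $\E^Q_\sigma\int_\sigma^\tau b(Z)^2\dt\le K^2\E^Q_\sigma|U_\tau|^2$. Thus $\E_\sigma|\Lambda|$ and $\E^Q_\sigma|\Lambda|$ are at most a constant $C=C(M,\theta)$. Markov's inequality gives, almost surely for all $k>0$,
\[
 \E^Q_\sigma F=\E_\sigma[e^\Lambda F]\ge e^{-k}(\E_\sigma F-C/k).
\]
Taking $k=2C/\E_\sigma F$ proves the first inequality of (iii) with $\psi(s)=\frac s2e^{-2C/s}$. The second follows by exchanging $\PP$ and $Q$.
\end{proof}

\subsection{Perturbation of the terminal value}
The next lemma is a version of \cite[Lemma~3.3]{Wang}. We prove it by running Tevzadze's contraction \cite{Tevzadze} with an exponential weight of the kind used in \cite{EKH}.

\begin{lemma}[Random tolerance]\label{lem:perturb}
Let $(Y,Z)$ be a solution on $[0,\tau]$ and let $\varepsilon>0$. For a sufficiently large constant $\lambda$, put
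\[
 r=\lambda^{-2}\exp\Big(-\lambda^2\int_0^\tau|Z_t|^2\dt\Big)>0 .
\]
Then for every $\FF_\tau$-measurable $\eta$ with $|\eta|\le r$ there is a solution $(Y',Z')$ on $[0,\tau]$ with $Y'_\tau=Y_\tau+\eta$ and $\|Y'-Y\|_{\Sp^\infty}+\|Z'-Z\|_{\BMO}\le\varepsilon$.
\end{lemma}

\begin{proof}
For $\lambda\ge1$ set $\Gamma_t=\lambda\exp(\lambda^2\int_0^t|Z_s|^2\ds)$. On integrands supported in $(0,\tau]$ we use the complete norm $\|H\|_\Gamma=\|\Gamma H\|_{\BMO}$. Note that
\begin{equation}\label{eq:weight}
 \|H\|_{\BMO}\le\lambda^{-1}\|H\|_\Gamma,\qquad
 \int_t^T(\Gamma_t/\Gamma_s)^2|Z_s|^2\ds\le\lambda^{-2}.
\end{equation}
In this proof, constants $C$ depend only on $\theta$ and $\|Z\|_{\BMO}$.

We begin with a linear estimate. Suppose that, for some $a\ge0$,
\[
 \Gamma_\tau|\eta|\le a/\lambda,\qquad |f|\le C(|Z|+|g|)|H|,\qquad
 \|g\|_\Gamma\le2,\qquad\|H\|_\Gamma\le a .
\]
Let $X_t=\E_t[\eta+\int_t^Tf_s\ds]$ and write $\dd X=-f\dt+\widehat H\dd W$ by martingale representation. Since $\Gamma$ increases, Cauchy--Schwarz and \eqref{eq:weight} give
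\[
 \Gamma_t\,\E_t\int_t^T|Z||H|\ds\le\frac a\lambda,\qquad
 \Gamma_t\,\E_t\int_t^T|g||H|\ds\le\frac{2a}\lambda,\qquad
 \E_\rho\int_\rho^T\Gamma|f|\ds\le Ca
\]
for all $t$ and all stopping times $\rho$. The first two bounds show that $\Gamma|X|\le Ca/\lambda$. The drift of $\Gamma^2|X|^2$ is at least $\Gamma^2|\widehat H|^2-2\Gamma^2|X||f|$, so localization and the third bound yield
\begin{equation}\label{eq:linear}
 \|\Gamma X\|_{\Sp^\infty}\le Ca/\lambda,\qquad\|\widehat H\|_\Gamma^2\le Ca^2/\lambda .
\end{equation}

Now let $|\eta|\le r$, that is, $\Gamma_\tau|\eta|\le1/\lambda$. For $\|H\|_\Gamma\le1$ take $f=q(Z+H)-q(Z)$. Estimate \eqref{eq:linear} with $a=1$ and $g=|H|$ shows that $H\mapsto\widehat H$ preserves the unit ball when $\lambda$ is large. For two points $H^1,H^2$ of this ball, apply \eqref{eq:linear} to the difference of the two equations. Its terminal value is $0$, and we may take $H=H^1-H^2$, $g=|H^1|+|H^2|$ and $a=\|H\|_\Gamma$. So the map is a contraction when $\lambda$ is large. Its fixed point gives the solution $(Y+X,Z+H)$, and $\|X\|_{\Sp^\infty}+\|H\|_{\BMO}\le C/\lambda$.
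\end{proof}

\section{Universal existence}\label{sec:existence}

\subsection{Joining solutions along a sequence of stopping times}
Let $\xi$ take values in a rectangle $B$. Let $0=\sigma_0\le\sigma_1\le\dots\le T$ be stopping times such that, almost surely, $\sigma_n=T$ for some $n$. Denote by $\cL_n$ the set of $\FF_{\sigma_n}$-measurable $B$-valued random vectors that equal $\xi$ on $\{\sigma_n=T\}$. It is a separable metric space for the $L^2$ distance.

A set $\cK\subset\cL_n$ is \emph{decomposable} if $\sum_k\ind_{E_k}X^k\in\cK$ whenever $X^k\in\cK$ and $(E_k)$ is a countable partition in $\FF_{\sigma_n}$. Intersections of decomposable sets are decomposable. So are closures, by dominated convergence. For $\cK\subset\cL_{n+1}$ put
\[
 \Phi_n(\cK)=\{Y_{\sigma_n}:(Y,Z)\text{ is a solution on }[\sigma_n,\sigma_{n+1}]\text{ with }Y_{\sigma_{n+1}}\in\cK\}.
\]
All these solutions stay in $B$, so $\Phi_n(\cK)\subset\cL_n$. They can be pasted along a countable partition in $\FF_{\sigma_n}$, so $\Phi_n(\cK)$ is decomposable if $\cK$ is.

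\begin{proposition}[Existence from backward invariant sets]\label{prop:chain}
Suppose there are nonempty closed decomposable sets $\cK_n\subset\cL_n$, $n\ge0$, such that
\begin{equation}\label{eq:invariant}
 \varnothing\ne\Phi_n(\{X\})\subset\cK_n\qquad\text{for all }n\ge0\text{ and }X\in\cK_{n+1}.
\end{equation}
Then $\Sol_\theta(\xi)\ne\varnothing$.
\end{proposition}

\begin{proof}
\emph{A minimal family.}
We first show that a chain of nonempty closed decomposable subsets of $\cL_n$ has nonempty intersection. By the Lindel\"of property it suffices to treat a decreasing sequence $\cC^1\supset\cC^2\supset\cdots$. Pick $X^k\in\cC^k$. As in \cite{KS}, there are $\FF_{\sigma_n}$-measurable indices $k_1<k_2<\cdots$ along which $X^k$ converges almost surely. Indeed, let $k_j$ be the first index after $k_{j-1}$ at which the first coordinate is within $1/j$ of its lower limit, and then extract again for the second coordinate. Since $k_j\ge j$, decomposability gives $X^{k_j}\in\cC^j$. The limit therefore belongs to every $\cC^j$.

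Consider the families $(\cC_n)$ of nonempty closed decomposable sets with $\cC_n\subset\cK_n$ and $\Phi_n(\cC_{n+1})\subset\cC_n$ for all $n$, ordered by inclusion. The family $(\cK_n)$ is one of them. By the preceding paragraph and Zorn's lemma, there is a minimal one, $(\cC_n)$. The sets $\cC_n'=\overline{\Phi_n(\cC_{n+1})}\subset\cC_n$ are closed and decomposable, they are nonempty by \eqref{eq:invariant}, and $\Phi_n(\cC'_{n+1})\subset\Phi_n(\cC_{n+1})\subset\cC'_n$. By minimality, $\Phi_n(\cC_{n+1})$ is dense in $\cC_n$.

Decomposability strengthens this density. For every $X\in\cC_n$ and every $\FF_{\sigma_n}$-measurable $r>0$,
\begin{equation}\label{eq:dense}
 \text{some }X'\in\Phi_n(\cC_{n+1})\text{ satisfies }|X'-X|\le r\text{ almost surely.}
\end{equation}
To see this, take a sequence in $\Phi_n(\cC_{n+1})$ converging to $X$ almost surely, and let $X'(\omega)$ be its first term within $r(\omega)$ of $X(\omega)$.

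\emph{Correcting the past.}
We construct solutions $(Y^n,Z^n)$ on $[0,\sigma_n]$ with $Y^n_{\sigma_n}\in\cC_n$, starting from any $Y^0_0\in\cC_0$. Given $(Y^n,Z^n)$, let $r$ be its tolerance in Lemma~\ref{lem:perturb} for $\varepsilon=2^{-n}$, and choose $X'$ by \eqref{eq:dense} with $X=Y^n_{\sigma_n}$. The lemma gives a solution on $[0,\sigma_n]$ that ends at $X'$ and is within $2^{-n}$ of $(Y^n,Z^n)$. Since $X'\in\Phi_n(\cC_{n+1})$, it extends to a solution $(Y^{n+1},Z^{n+1})$ on $[0,\sigma_{n+1}]$ that ends in $\cC_{n+1}$.

For fixed $k$, the restrictions of $(Y^n,Z^n)_{n\ge k}$ to $[0,\sigma_k]$ form a Cauchy sequence in $\Sp^\infty\times\BMO$. The limit is a $B$-valued solution on $[0,\sigma_k]$ that ends at $\xi$ on $\{\sigma_k=T\}$. These limits are consistent in $k$. As almost every path has $\sigma_k=T$ for some $k$, they define an element of $\Sol_\theta(\xi)$.
\end{proof}

\subsection{Induction on the sides of a rectangle}
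Call a pair $(\ell_1,\ell_2)$ \emph{solvable} if every terminal condition with values in $[0,\ell_1]\times[0,\ell_2]$ has a solution on $[0,T]$. The same then holds for every translate of this rectangle.

\begin{lemma}[Lengthening one side]\label{lem:width}
For each $M>0$ there is $c\in(0,1)$ with the following property. If $0<\ell_1,\ell_2\le M$ and one of the pairs $((1-c)\ell_1,\ell_2)$ and $(\ell_1,(1-c)\ell_2)$ is solvable, then $(\ell_1,\ell_2)$ is solvable.
\end{lemma}

\begin{proof}
With $\psi$ from Proposition~\ref{prop:bounds}, set
\[
 \delta_1=\psi(1/6),\qquad\delta_2=\psi(\delta_1/3),\qquad c=\delta_2\,e^{-M\max_i|\alpha_i|},
\]
so that $0<\delta_2\le\delta_1\le1/6$. By symmetry, assume that $((1-c)\ell_1,\ell_2)$ is solvable. Let $\xi$ take values in $B=[0,\ell_1]\times[0,\ell_2]$.

The functions $y\mapsto\phi_1(y_1)/\phi_1(\ell_1)$ and $y\mapsto1-\phi_1(y_1)/\phi_1(\ell_1)$ map $B$ onto $[0,1]$. Let $x_1$ be one of them with $\E x_1(\xi)\le1/2$, and put $x_{n+1}=1-x_n$. Define $\sigma_0=0$ and
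\[
 \sigma_{n+1}=T\wedge\inf\{t\ge\sigma_n:\E_t\,x_{n+1}(\xi)\ge2/3\}.
\]
At those $\sigma_n$, $n\ge1$, which precede $T$, the continuous martingale $\E_t\,x_1(\xi)$ alternates between $2/3$ and $1/3$. Hence almost surely $\sigma_n=T$ for some $n$. Take $\cK_0=\cL_0$ and
\[
 \cK_n=\{X\in\cL_n:\delta_1\le x_n(X)\le1-\delta_2\text{ on }\{\sigma_n<T\}\},\qquad n\ge1 .
\]
These sets are nonempty, closed and decomposable. By Proposition~\ref{prop:chain}, it remains to check \eqref{eq:invariant}. Fix $n\ge0$ and $X\in\cK_{n+1}$, and write $x=x_{n+1}$ and $m=\E_{\sigma_{n+1}}x(\xi)$. On $\{\sigma_n<T\}$ we have
\begin{equation}\label{eq:cases}
 \begin{cases}
 m=2/3\ \text{ and }\ \delta_1\le x(X)\le1-\delta_2&\text{if }\sigma_{n+1}<T,\\
 x(X)=m\le2/3&\text{if }\sigma_{n+1}=T .
 \end{cases}
\end{equation}

\emph{The set $\Phi_n(\{X\})$ is nonempty.}
By \eqref{eq:cases}, on $\{\sigma_n<T\}$ the vector $X$ lies in the rectangle $B'=\{y\in B:x(y)\le1-\delta_2\}$. Since $|\partial x/\partial y_1|\le e^{|\alpha_1|M}/\ell_1$, the first side of $B'$ has length at most $(1-c)\ell_1$. Replace $X$ on $\{\sigma_n=T\}$ by a fixed point of $B'$. By hypothesis, the resulting terminal condition has a solution on $[0,T]$. It is $\FF_{\sigma_{n+1}}$-measurable, so by Proposition~\ref{prop:bounds}(ii) the solution already equals it at time $\sigma_{n+1}$. Restrict this solution to $[\sigma_n,\sigma_{n+1}]$, and restore the value $\xi$ on $\{\sigma_n=T\}$, where the interval is a point.

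\emph{The set $\Phi_n(\{X\})$ is contained in $\cK_n$.}
We may assume $n\ge1$, and we work on $\{\sigma_n<T\}$, where $\E_{\sigma_n}m=1/3$. By \eqref{eq:cases}, the event $\{\sigma_{n+1}<T\}$ has conditional probability at most $1/2$, and $1-x(X)\ge1/3$ on its complement. Also $x(X)\ge\delta_1m$ in both cases. Thus
\[
 \E_{\sigma_n}[1-x(X)]\ge1/6,\qquad\E_{\sigma_n}x(X)\ge\delta_1/3 .
\]
For any solution on $[\sigma_n,\sigma_{n+1}]$ ending at $X$, Proposition~\ref{prop:bounds}(ii) gives $x(Y_{\sigma_n})=\E^Q_{\sigma_n}x(X)$. Part (iii) then gives $1-x(Y_{\sigma_n})\ge\delta_1$ and $x(Y_{\sigma_n})\ge\delta_2$. As $x_n=1-x$, this says that $Y_{\sigma_n}\in\cK_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}\textup{(i)}]
After a translation, $\xi$ takes values in $[0,M]^2$ for some $M$. The tolerance of the zero solution in Lemma~\ref{lem:perturb} is a positive constant. Hence $((1-c)^kM,(1-c)^kM)$ is solvable for some $k$, and $2k$ applications of Lemma~\ref{lem:width} show that $(M,M)$ is solvable.
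\end{proof}

\section{Uniqueness on the critical curve and nonuniqueness elsewhere}\label{sec:nonuniqueness}

Put $\gamma_i=\alpha_i-1$. The Jacobian matrix of $q$ at $z$ is
\begin{equation}\label{eq:A}
 A(z)=b(z)I-\diag(z)\,G,\qquad
 G=\begin{pmatrix}\gamma_1&-1\\-1&\gamma_2\end{pmatrix},
\end{equation}
and the critical curve is $\{\det G=0\}$. Write two pairs of processes as $(Y^\pm,Z^\pm)=(\bar Y\pm D,\bar Z\pm H)$. Since $q$ is quadratic, both satisfy $\dd Y=-q(Z)\dt+Z\dd W$ if and only if
\begin{equation}\label{eq:pair}
 \dd D=H\dd W-A(\bar Z)H\dt,\qquad
 \dd\bar Y=\bar Z\dd W-\big(q(\bar Z)+q(H)\big)\dt .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:universal}\textup{(ii)}]
Take two solutions with $D_T=0$, and let $\pi=(\gamma_1,-1)$. Since $\gamma_1\gamma_2=1$, we have $GH=(\pi\cdot H)(1,-\gamma_2)$. Therefore
\[
 \dd(\pi\cdot D)=(\pi\cdot H)(\dd W-\beta\dt),\qquad
 \beta=b(\bar Z)-\gamma_1\bar Z_1-\gamma_2\bar Z_2\in\BMO .
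\]
Under an equivalent measure, $\pi\cdot D$ is a bounded martingale ending at $0$. So it vanishes, and $GH=0$. Then $\dd D=H(\dd W-b(\bar Z)\dt)$, and the same argument gives $D=0$ and $H=0$.
\end{proof}

For the rest of this section, $\Delta=\det G\ne0$. We read \eqref{eq:pair} forwards on $[0,\infty)$, with $\bar Z$ and $H$ as controls. Our aim is to send $D$ to $0$ while $D$ and $\bar Y$ stay uniformly bounded.

\subsection{Two properties of the generator}
Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and let $\Sigma$ be the set of $z\in\R^2$ for which $E(z)=\ker(I-\diag(z)G)$ is nonzero. Its equation is $(1-\gamma_1z_1)(1-\gamma_2z_2)=z_1z_2$, or equivalently
\begin{equation}\label{eq:hyperbola}
 (\Delta z_1-\gamma_2)(\Delta z_2-\gamma_1)=1 .
\end{equation}
A nonzero $\nu\in E(z)$ determines $z$, because $z_i(G\nu)_i=\nu_i$ and the numbers $\nu_i$ and $(G\nu)_i$ cannot both vanish. So the spaces $E(z)$, $z\in\Sigma$, are distinct lines. By \eqref{eq:A}, $A(z)$ acts on $E(z)$ as multiplication by $b(z)-1$. Define
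\[
 v(z)=(b(z)-1)z-q(z),\qquad\text{so that}\quad v_i(z)=\tfrac12\alpha_iz_i^2-z_i .
\]

\begin{lemma}[Choice of the controls]\label{lem:algebra}
\leavevmode
\begin{enumerate}
\item There is a smooth map $\zeta$ from the unit circle to $\R^2$ with $\nu\cdot A(\zeta(\nu))J\nu=1$ for all unit vectors $\nu$.
\item There are a finite set $\Sigma_0\subset\Sigma$ and $c>0$ such that, for each $p\in\R^2$, at least two points $z\in\Sigma_0$ satisfy $p\cdot v(z)\le-c|p|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:A}, $\nu\cdot A(z)J\nu=-w\cdot z$ with $w_i=\nu_i(GJ\nu)_i$. If $\nu_1\nu_2\ne0$, then $w\ne0$ because $G$ is invertible. If $\nu_1\nu_2=0$, then $w$ is $(-1,0)$ or $(0,1)$. Take $\zeta=-w/|w|^2$.

(ii) Fix a unit vector $p$, and suppose that $p\cdot v\ge0$ on $\Sigma$. On the hyperbola \eqref{eq:hyperbola}, either coordinate can tend to $+\infty$ and to $-\infty$ while the other stays bounded. Hence $p_i\alpha_i>0$ whenever $p_i\ne0$, and then $p_iv_i(z)<0$ for $z_i$ near $1/\alpha_i$. If $p_1p_2\ne0$, this is a contradiction, since $(1/\alpha_1,1/\alpha_2)\in\Sigma$. If only $p_i$ is nonzero, it is again a contradiction, since $z_i$ takes all real values but one on $\Sigma$.

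So $p\cdot v<0$ at some point of $\Sigma$, and by continuity at two points. The same two points give a uniform negative bound for all unit vectors near $p$. Compactness of the circle completes the proof.
\end{proof}

\subsection{Three moves}
A \emph{move} is a choice of controls in \eqref{eq:pair} up to a finite stopping time $\tau$. We describe each move from time $0$. The rules depend measurably on the starting value, so a move can be started at any finite stopping time, using the Brownian increments after that time. The constants $C\ge1$ and $\varepsilon_0\in(0,1]$ below depend only on $\theta$ and $\Sigma_0$. In particular, they do not depend on $L$.

\begin{lemma}[Contraction and transport]\label{lem:moves}
Let $L\ge1$ and $0<|D_0|\le1$. There are moves with $\tau\le L$, with $D_\tau=0$ on $\{\tau<L\}$, and with the following bounds for $t\le\tau$.
\begin{enumerate}
\item \emph{Contraction:} $|D_t|\le Ce^{-t/2}|D_0|$ and $|\bar Y_t-\bar Y_0|\le CL$.
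\item \emph{Transport}, available when $z\in\Sigma_0$ and $D_0\in E(z)$\textup: $|D_t|\le C|D_0|$ and $|\bar Y_t-\bar Y_0-tv(z)|\le C\sqrt L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nu=D/|D|$. For (i) take $k=1$ and $\bar Z=\zeta(\nu)$. For (ii) take $k=0$ and $\bar Z=z$. In both cases $|\bar Z|$ is at most a constant $K$. Put $\mu=\nu\cdot A(\bar Z)\nu$, introduce the auxiliary process
\[
 N_t=\int_0^t\bar Z\,(\dd W-\mu\ds),
\]
and use the control
\[
 H=h\nu+kJD,\qquad h_t=-\frac2L|D_0|\,e^{-kt/2}\,N_t\cdot\bar Z_t .
\]
With \eqref{eq:pair}, this is a stochastic differential equation for $(D,N)$ whose coefficients are smooth on $\{D\ne0\}$. Let $\tau$ be the minimum of $L$ and the lifetime of its strong solution in that set. In case (ii), $A(z)$ preserves the line $E(z)$, so $D$ stays on this line and $\mu=b(z)-1$.

It\^o's formula and Lemma~\ref{lem:algebra}(i) give
\begin{align*}
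 \dd|D|&=\nu\cdot\dd D+\frac{(H\cdot J\nu)^2}{2|D|}\dt
       =h(\dd W-\mu\dt)-k|D|\dt+\frac k2|D|\dt,\\
 \dd|N|^2&=2N\cdot\bar Z\,(\dd W-\mu\dt)+|\bar Z|^2\dt .
\end{align*}
By the choice of $h$, it follows that
\begin{equation}\label{eq:key}
 |D_t|=|D_0|\,e^{-kt/2}\Big(1+\frac1L\int_0^t|\bar Z_s|^2\ds-\frac{|N_t|^2}L\Big),\qquad t<\tau .
\end{equation}
This identity bounds both processes. The last factor is at most $1+K^2$, which gives the stated bounds on $D$. It is also positive, so $|N|^2\le(1+K^2)L$. Consequently $|h|\le C/\sqrt L$ and
\[
 \int_0^\tau|H|^2\dt=\int_0^\tau(h^2+k|D|^2)\dt\le C .
\]
All integrands are bounded, so $(D,N)$ extends continuously to time $\tau$. If $\tau<L$, the lifetime can only have ended because $D_\tau=0$. Finally, by \eqref{eq:pair},
\[
 \bar Y_t-\bar Y_0=\int_0^t\big(\mu\bar Z-q(\bar Z)\big)\ds+N_t-\int_0^tq(H)\ds .
\]
The last two terms are bounded by $C\sqrt L$. The first integrand is bounded, and it equals $v(z)$ in case (ii).
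\end{proof}

\begin{lemma}[Alignment]\label{lem:align}
Let $z,z'\in\Sigma_0$ be distinct and let $|D_0|\le\varepsilon_0$. There is a move with $D_\tau\in E(z)\cup E(z')$ and $|D_t|+|\bar Y_t-\bar Y_0|\le C|D_0|$ for $t\le\tau$.
\end{lemma}

\begin{proof}
Choose unit vectors $\nu\in E(z)$ and $\nu'\in E(z')$ such that $D_0=a\nu+a'\nu'$ with $a,a'\ge0$. Only finitely many bases $(\nu,\nu')$ occur, so $a+a'\le C|D_0|$. Solve the ordinary differential equation
\[
 \ddot g=-2q(\dot g),\qquad g(0)=0,\quad\dot g(0)=3(\nu-\nu').
\]
On a fixed interval $[-w_0,w_0]$ the vector $\dot g$ is bounded, its $\nu$-coordinate is at least $2$, and its $\nu'$-coordinate is at most $-2$. Choose $\varepsilon_0$ so small that $a,a'\le w_0$. Then the $\nu$-coordinate of $D_0+\frac12g(w)$ vanishes at some $w_-\in[-a,0]$, and its $\nu'$-coordinate vanishes at some $w_+\in[0,a']$.

Keep $Y^-$ constant and set $Y^+_t=Y^+_0+g(W_t)$ until $W$ first hits $\{w_-,w_+\}$. By It\^o's formula both processes satisfy the equation, with $Z^-=0$ and $Z^+=\dot g(W)$. The claims follow from $D_t-D_0=\bar Y_t-\bar Y_0=\frac12g(W_t)$.
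\end{proof}

\subsection{Two solutions with the same terminal value}

\begin{proof}[Proof of Theorem~\ref{thm:universal}\textup{(iii)}]
Fix one constant $C$ for Lemmas~\ref{lem:moves} and~\ref{lem:align}, and take $c$ from Lemma~\ref{lem:algebra}. Choose $L_1\ge1$ and then $L_2\ge1$ so that
\[
 C^3e^{-L_1/2}\le\tfrac12,\qquad C\big(L_1+1+\sqrt{L_2}\big)\le\tfrac12cL_2 .
\]
Start from $\bar Y_0=0$ and $|D_0|=\varepsilon_0$, and repeat the following round. Let $p$ be the value of $\bar Y$ when the round begins. Take the first two points $z,z'$ of $\Sigma_0$, in a fixed enumeration, that satisfy the inequality of Lemma~\ref{lem:algebra}(ii) for $p$. Then
\begin{enumerate}[label=\textup{(\arabic*)}]
\item contract with $L=L_1$;
\item align $D$ with $E(z)\cup E(z')$;
\item transport with $L=L_2$, using the point $z''\in\{z,z'\}$ for which $D\in E(z'')$.
\end{enumerate}
If $D$ reaches $0$ at any time, set both controls to zero from then on.

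By the choice of $L_1$, each move starts with $|D|\le\varepsilon_0$, so the lemmas apply. During a round $|D|$ is at most $C$ times its starting value, and a completed round multiplies $|D|$ by at most $1/2$. Every round takes a finite time, and a completed one takes at least $L_1$. Thus the processes are defined on $[0,\infty)$, $D$ is bounded, and $D_t\to0$ almost surely.

During a round $|\bar Y-p|\le R$, where $R=L_2(c+\max_{\Sigma_0}|v|)$. A completed round ends at $p+d$ with $|d-L_2v(z'')|\le\frac12cL_2$. Hence $p\cdot d\le-\frac12cL_2|p|$ and
\[
 |p+d|^2\le|p|^2-cL_2|p|+R^2 .
\]
In particular $|p+d|\le|p|$ whenever $|p|\ge R'=R^2/(cL_2)$. By induction every round starts with $|p|\le R'+R$, and so $|\bar Y|\le R'+2R$ at all times.

It remains to return to $[0,T]$. Let $s(t)=t/(T-t)$, and carry out the construction with the Brownian motion $\widetilde W$ on $[0,\infty)$ defined by $\widetilde W_{s(t)}=\int_0^t\sqrt{s'}\dd W$. Since $q$ is homogeneous of degree two, the pairs $(Y^\pm_{s(t)},\sqrt{s'(t)}\,Z^\pm_{s(t)})$ are solutions on $[0,T']$ for every $T'<T$, with a common bound on the states. By Proposition~\ref{prop:bounds}(i) and monotone convergence, their energies on $[0,T)$ are integrable. They therefore extend to solutions on $[0,T]$. The two solutions have the same bounded terminal value because $D_t\to0$, and they are distinct because $D_0\ne0$.
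\end{proof}

\section{Generic uniqueness and stability}\label{sec:generic}

Fix $\theta$ and $M$. For solutions with terminal conditions in $X_M$, Proposition~\ref{prop:bounds}(i) and \eqref{eq:energy} bound the states and all moments of the energies uniformly. By uniform integrability, a sequence of such solutions converges to $(Y,Z)$ in every $\Sp^p\times\Hp^p$, $p<\infty$, as soon as
\begin{equation}\label{eq:inprob}
 \sup_{t\le T}|Y^n_t-Y_t|+\int_0^T|Z^n_t-Z_t|^2\dt\longrightarrow0\quad\text{in probability.}
\end{equation}

\begin{proposition}[Stability at solutions of bounded energy]\label{prop:stable}
Let $\xi\in X_M$ have a solution $(Y,Z)$ with $\int_0^T|Z_t|^2\dt\le N$ almost surely, for a constant $N$. If $\xi_n\to\xi$ in $X_M$ and $(Y^n,Z^n)\in\Sol_\theta(\xi_n)$, then \eqref{eq:inprob} holds.
\end{proposition}

\begin{proof}
Let $Q_n$ be the measure that Proposition~\ref{prop:bounds} associates with $(Y^n,Z^n)$. In the coordinates of \eqref{eq:U}, put $\delta U=U^n-U$ and $\delta V=V^n-V$. Then
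\[
 \dd(\delta U)=\delta V\dd W^{Q_n}-V\,b(Z^n-Z)\dt .
\]
With $C$ depending only on $M$ and $\theta$, we have
\begin{equation}\label{eq:compare}
 |V|\le C|Z|,\qquad|Y^n-Y|\le C|\delta U|,\qquad|Z^n-Z|\le C\big(|\delta V|+|\delta U||Z|\big).
\end{equation}
By Young's inequality, the $Q_n$-drift of $|\delta U|^2$ is at least $\frac12|\delta V|^2-\lambda|Z|^2|\delta U|^2$ for a constant $\lambda=\lambda(M,\theta)>0$. Hence $S^n_t=\exp(\lambda\int_0^t|Z|^2\ds)\,|\delta U_t|^2$ is a bounded $Q_n$-submartingale with drift at least $\frac12|\delta V|^2$. Doob's and Markov's inequalities give, for $\varepsilon>0$,
\[
 Q_n\Big(\sup_t|\delta U_t|^2\ge\varepsilon\ \text{ or }\int_0^T|\delta V|^2\dt\ge\varepsilon\Big)
 \le\frac3\varepsilon\,\E^{Q_n}S^n_T\le\frac{Ce^{\lambda N}}\varepsilon\,\E^{Q_n}|\xi_n-\xi|^2 .
\]
The right side tends to zero by the second inequality of Proposition~\ref{prop:bounds}(iii), applied to $F=|\xi_n-\xi|^2/(8M^2)$. By the first inequality, the $\PP$-probability of the event on the left also tends to zero. Now \eqref{eq:compare} gives \eqref{eq:inprob}.
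\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\mathcal D$ be the set of $\xi\in X_M$ that have a solution of bounded energy. Any $\xi\in X_M$ has a solution by Theorem~\ref{thm:universal}(i), and this solution stays in $[-M,M]^2$. Stopping it when its energy reaches $N$ gives a terminal condition in $\mathcal D$, which converges to $\xi$ almost surely as $N\to\infty$. So $\mathcal D$ is dense.

The rest is the argument of \cite[Lemma~6.2]{Wang}. Let $O_j$ be the union of the open sets $O\subset X_M$ for which $\bigcup_{\eta\in O}\Sol_\theta(\eta)$ has diameter less than $1/j$ in $\Sp^2\times\Hp^2$. By Proposition~\ref{prop:stable}, each $O_j$ contains $\mathcal D$. Hence $\bigcap_jO_j$ is a dense $G_\delta$ set. If $\xi$ belongs to it, then $\Sol_\theta(\xi)$ is nonempty and has diameter zero, and any solutions for $\xi_n\to\xi$ converge to its element in $\Sp^2\times\Hp^2$. This implies \eqref{eq:inprob}, and hence convergence for every finite $p$.
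\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourbaki}
N.~Bourbaki, \emph{General topology, Chapters 1--4}, Springer, Berlin, 1989.

\bibitem{CN}
P.~Cheridito and K.~Nam, \emph{Multidimensional quadratic and subquadratic BSDEs with special structure}, Stochastics \textbf{87} (2015), 871--884.

\bibitem{EKH}
N.~El~Karoui and S.-J.~Huang, \emph{A general result of existence and uniqueness of backward stochastic differential equations}, Backward stochastic differential equations, Pitman Res. Notes Math. Ser., vol.~364, Longman, 1997, pp.~27--36.

\bibitem{FHT}
S.~Fan, Y.~Hu and S.~Tang, \emph{Multi-dimensional non-Markovian backward stochastic differential equations of interactively quadratic generators}, Electron. J. Probab. \textbf{30} (2025), arXiv:2410.08748.

\bibitem{FdR}
C.~Frei and G.~dos Reis, \emph{A financial market with interacting investors: does an equilibrium exist?}, Math. Financ. Econ. \textbf{4} (2011), 161--182.

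\bibitem{Jackson}
J.~Jackson, \emph{The reverse H\"older inequality for matrix-valued stochastic exponentials and applications to quadratic BSDE systems}, Stochastic Process. Appl. \textbf{160} (2023), 1--32.

\bibitem{JZ}
J.~Jackson and G.~\v Zitkovi\'c, \emph{Existence and uniqueness for non-Markovian triangular quadratic BSDEs}, SIAM J. Control Optim. \textbf{60} (2022), 1642--1666.

\bibitem{KS}
Yu.~Kabanov and Ch.~Stricker, \emph{A teachers' note on no-arbitrage criteria}, S\'eminaire de Probabilit\'es XXXV, Lecture Notes in Math., vol.~1755, Springer, 2001, pp.~149--152.

\bibitem{Kazamaki}
N.~Kazamaki, \emph{Continuous exponential martingales and BMO}, Lecture Notes in Math., vol.~1579, Springer, 1994.

\bibitem{Kendall}
W.~S.~Kendall, \emph{The propeller: a counterexample to a conjectured criterion for the existence of certain convex functions}, J. London Math. Soc. (2) \textbf{46} (1992), 364--374.

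\bibitem{Tevzadze}
R.~Tevzadze, \emph{Solvability of backward stochastic differential equations with quadratic growth}, Stochastic Process. Appl. \textbf{118} (2008), 503--515.

\bibitem{Wang}
S.~Wang, \emph{Universal existence and generic uniqueness for quadratic BSDE systems in a two-player stochastic differential game}, arXiv:2609.29762, version dated November 23, 2026.

\bibitem{XZ}
H.~Xing and G.~\v Zitkovi\'c, \emph{A class of globally solvable Markovian quadratic BSDE systems and applications}, Ann. Probab. \textbf{46} (2018), 491--550.

\end{thebibliography}
\end{document}
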